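\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{\partial}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\lon}{\longrightarrow}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\wQ}{{\mathcal Q}^{\circlearrowright}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\dGC}{\mathsf{dGC}}
\newcommand{\OGC}{\mathsf{OGC}}
\newcommand{\FGC}{\mathsf{FGC}}
\newcommand{\FOGC}{\mathsf{FOGC}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\der}{\mathsf{der}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\wW}{\widetilde{W}}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title{On derivations of the wheeled prop of quadratic\\ Poisson structures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
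Khoroshkin and Merkulov proved that the derivation complex of the dg wheeled prop of $\Z$-graded quadratic Poisson structures is quasi-isomorphic to the Kontsevich graph complex. We give a short proof of their theorem. It uses one filtration, which reduces the problem to multiplication by $t-1$ on polynomials in one variable, and one explicit homotopy. The same argument covers the prop without wheels and both standard definitions of the derivation complex.
\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{Quadratic Poisson structures and graph complexes}
A $\Z$-graded quadratic Poisson structure on a graded vector space is a Maurer--Cartan element in the Lie algebra of those polyvector fields which commute with the Euler field. Such structures are the representations of a dg prop $\cQ_{0,1}$. It belongs to a family $\cQ_{c,d}$, $c,d\in\Z$, introduced by A.~Khoroshkin and S.~Merkulov in \cite{KM}, where it is denoted by $\mathcal{H}\mathit{oqpois}_{c,d}$. In finite dimensions one can take traces, and the relevant object is the wheeled closure $\wQ_{c,d}$.

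The main theorem of \cite{KM} computes the cohomology of the derivation complexes of these props in terms of the graph complexes of M.~Kontsevich \cite{Ko}. It is the key input for the classification of universal quantizations of quadratic Poisson structures in \cite[\S4]{KM}. Our purpose is to give a simpler proof of the main theorem; we do not revisit that application.

\subsection{The main theorem}
Put $n=c+d+1$. Let $\GC^{\geq2}_n$ be the complex of connected undirected graphs with all vertices at least bivalent, and let $\OGC_n$ be its analogue for directed graphs without wheels. Adjoin to each a cocycle $\varrho$ of degree zero and pass to formal disjoint unions:
$$
\FGC^{\geq2}_n=\sS(\GC_n^{\geq2}\oplus\K\varrho),\qquad
\FOGC_n=\sS(\OGC_n\oplus\K\varrho),\qquad
\sS(X):=\widehat{\odot}^{\geq1}(X[-n])[n].
$$
The derivation complex $\Der$ has two models $\Der_0$ and $\Der_1$, both considered in \cite[\S2.2]{KM}; the Lie bracket is defined on $\Der_0$. We write $\der$ for the connected part of $\Der$. Full definitions are given in \S2.

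\subsubsection{\bf Theorem (Khoroshkin--Merkulov)}\label{main}
{\em Let $c,d\in\Z$, and let $\Der$ stand for either model.

\smallskip

{\rm (i)} Attaching legs to graphs in all admissible ways, and sending $\varrho$ to the rescaling derivation $r$, defines a quasi-isomorphism
$$
F^\circlearrowright:\FGC^{\geq2}_{c+d+1}\lon\Der(\wQ_{c,d}).
$$
As a map to $\Der_0$, it is a morphism of dg Lie algebras on $\sS(\GC_n^{\geq 2})\rtimes\K\varrho$. In particular, there is an isomorphism of Lie algebras
$$
H^0(\Der(\wQ_{0,1}))\cong\grt .
$$
Moreover, $H^i(\Der(\wQ_{0,1}))$ is zero for $i\leq-2$ and is spanned by the divergence class for $i=-1$.

\smallskip

{\rm (ii)} The same rule defines a quasi-isomorphism
$$
F:\FOGC_{c+d+1}\lon\Der(\cQ_{c,d}),
$$
compatible with the brackets in the same way. Consequently
$$
H^\bullet(\der(\cQ_{c,d}))\cong H^\bullet(\GC^{\geq2}_{c+d})\oplus\K r
\qquad\text{and}\qquad H^0(\Der(\cQ_{0,1}))=\K r .
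$$}

The equality $H^0=\grt$ is the precise meaning of the statement in \cite{KM} that the Grothendieck--Teichm\"uller group acts on the completed wheeled prop faithfully and essentially transitively up to homotopy.

\subsubsection{\bf Remarks on the formulation}
This is Theorem 1.2.1 of \cite{KM}, with three adjustments.
\begin{itemize}
\item[(a)] Part (ii) is printed there with $\FGC^{\geq2}_{c+d+1}$ on the left, which contradicts its stated consequence $H^0=\K$. The intended statement, with oriented graphs, is \cite[Theorem 3.4.1]{KM}.
\item[(b)] The vanishing is asserted there for all $i\leq-1$. The divergence class, given by corollas with one tadpole, is an exception: it is a cocycle of degree $-1$ with one vertex, and every coboundary has at least two.
\item[(c)] No bracket is specified there on the disconnected elements of $\FGC^{\geq 2}_n$ which contain $\varrho$. We prove compatibility with all the brackets that are specified. The same convention is made in the remark following \cite[Theorem 1.3]{Wi1}.
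\end{itemize}

\subsection{Earlier work and the idea of the proof}
The only previous proof known to us is the original one \cite[\S3.4]{KM}. It encodes derivations by weighted graphs and uses five filtrations. Incoming trees are removed first, by means of an auxiliary complex of strings; then outgoing trees are removed; finally, graphs which mix the two surviving kinds of vertices are shown to form an acyclic complex.

Related results for Lie bialgebras are proved in \cite{MW,F}, and a complex of graphs with legs is computed by a filtration by antennas in \cite{Wi2}. For arbitrary Poisson structures there are short proofs \cite{Wi3,AM}. The argument of \cite{Wi3} trades a leg for a univalent vertex without legs, and no such vertex exists in the quadratic case.

Our proof has two steps.
\begin{itemize}
\item[(1)] We filter by the number of vertices other than univalent sources {\em of weight one}. These sources are odd, so each vertex carries at most one of them, and the complex at a vertex has only two terms. No complexes of trees or strings appear.
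\item[(2)] Step (1) gives a quasi-isomorphism onto a complex of bicoloured graphs. There a single homotopy, which subdivides certain edges, removes the mixed graphs and the remaining univalent vertices together.
\end{itemize}
We take from \cite{KM} the weighted graphs, the two colours (their ``hairy'' and ``bald'' vertices), and the idea that passing vertices kill mixed edges. The use of odd symmetries of univalent vertices is also standard \cite{Wi2,KM}. What is new is the filtration in (1), the chain map to bicoloured graphs, and the exact homotopy formula in (2). No result of \cite{KM} is used, nor is the Koszul property established in \cite{Kh}. The only results we quote are Willwacher's theorems on graphs without legs, listed in \S\ref{known}; the original proof uses them too.

\subsection{Structure of the paper}
In \S2 we recall the complexes involved and describe derivations as functions on weighted graphs. In \S3 we carry out the two steps above and deduce Theorem \ref{main}.

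\subsection{Some notation}
The ground field $\K$ has characteristic zero. A {\em graph} is finite and directed and has at least one vertex. Multiple edges and {\em tadpoles} (edges with equal ends) are allowed. A {\em wheel} is a closed directed path. We write $V(\Ga)$ and $E(\Ga)$ for the sets of vertices and edges of $\Ga$, and $i_v$ and $o_v$ for the numbers of incoming and outgoing edges at $v$. A {\em leaf} is a univalent vertex. It is a {\em source leaf} if its edge is outgoing, and a {\em sink leaf} otherwise.

\section{\bf Graph complexes and derivation complexes}

\subsection{Orientations}\label{signs}
The degree of a graph is
$$
|\Ga|=n(\#V(\Ga)-1)+(1-n)\#E(\Ga).
$$
An orientation is an ordering, up to even permutations, of the edges for even $n$ and of the vertices for odd $n$. Spans of graphs are always taken modulo isomorphisms and the relation $(\Ga,-or)=-(\Ga,or)$.

For connected $\Ga$ we use a standard equivalent convention (see \cite{CV}). By the exact sequence $0\to H_1(\Ga)\to\Z^{E(\Ga)}\to\Z^{V(\Ga)}\to\Z\to0$, an orientation is the same as a generator of
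$$
\det\Z^{E(\Ga)}\otimes(\det H_1(\Ga))^{\otimes n}.
$$
Let $\Ga/e$ denote the contraction of a non-tadpole edge $e$, and $\Ga-v$ the result of deleting a leaf $v$ with its edge. These operations do not change $H_1$, and neither does subdividing an edge. So there is one rule of signs for all $n$: {\em edges are odd, and an edge is moved to the first position before it is removed}.

We work with chain complexes of finite sums of graphs. The completed cochain complexes of \cite{KM} are their graded duals, whose elements we regard as functions on graphs. Accordingly $\sS(Y^*)$ is the dual of the direct sum of the shifted symmetric powers of $Y$.

\subsection{Reminder on graph complexes}\label{known}
Let $G$ be the span of connected graphs with all vertices at least bivalent, with differential $\p\Ga=\sum_e\Ga/e$, the sum being over non-tadpole edges. Its dual is the directed graph complex $\dGC_n^{\geq2}$. The functions which vanish on graphs with wheels form the subcomplex $\OGC_n$. The functions which are multiplied by $(-1)^n$ when an edge is reversed form the subcomplex $\GC_n^{\geq2}$; here we orient by ordering edges or vertices.

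Elements of $\sS(\dGC_n^{\geq2})$ are functions on possibly disconnected graphs. We extend them by zero to graphs having a vertex of valence less than $2$. The Lie bracket is the graded commutator of
\begin{equation}\label{prelie}
(f\circ g)(\Ga)=\sum_{\ga\subset\Ga}\pm f(\Ga/\ga)\,g(\ga).
\end{equation}
Here $\ga$ consists of a non-empty set of vertices and some of the edges between them, $\Ga/\ga$ is obtained by collapsing $\ga$ to one vertex, and the sign is the Koszul sign. The extra generator acts by
\begin{equation}\label{rho}
[f,\varrho](\Ga)=(\#E(\Ga)-\#V(\Ga)+1)\,f(\Ga).
\end{equation}
Its normalization differs from that of \cite{KM} by a scalar factor.

We use the following theorems of T.~Willwacher. Let $\GC_n$ be the complex of connected undirected graphs without tadpoles in which all vertices are at least trivalent.
\begin{itemize}
\item[(W1)] The inclusion $\GC_n^{\geq2}\subset\dGC_n^{\geq2}$ is a quasi-isomorphism of dg Lie algebras \cite[Appendix K]{Wi1}.
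\item[(W2)] $H^\bullet(\GC_n^{\geq2})$ is the sum of $H^\bullet(\GC_n)$ and one class of degree $p-n$ for each $p\geq1$ with $p\equiv2n+1\bmod4$, represented by the $p$-gon \cite[Proposition 3.4]{Wi1}.
\item[(W3)] $H^{<0}(\GC_2)=0$, and $H^0(\GC_2)\cong\grt_1$ as Lie algebras \cite[Theorem 1.1]{Wi1}. Under this isomorphism loop order corresponds to weight, so that $H^0(\GC_2)\rtimes\K\varrho\cong\grt$.
\item[(W4)] $H^\bullet(\OGC_n)\cong H^\bullet(\GC^{\geq2}_{n-1})$ \cite[Theorem 1]{Wi2}.
\end{itemize}

\subsection{Complexes of derivations}
The prop $\cQ=\cQ_{c,d}$ is freely generated by corollas $g_m$, $m\geq2$, with $m$ inputs and $m$ outputs. The degree and the symmetries of $g_m$ are those of a vertex of degree $n$ with $m$ outgoing half-edges of degree $-c$ and $m$ incoming half-edges of degree $-d$. The differential $\delta$ sends $g_m$ to the sum of all its splittings into two generators joined by one edge. The prop $\cQ^+$ is defined in the same way with $m\geq1$, and setting $g_1=0$ gives a projection $\cQ^+\to\cQ$. All props are completed by genus. The two models of the derivation complex are
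$$
\Der_0(\cQ)=\Der(\cQ^+\to\cQ^+),\qquad \Der_1(\cQ)=\Der(\cQ^+\to\cQ),
$$
and likewise for the wheeled closure $\wQ$. The second is the quotient of the first by graphs containing $g_1$. The {\em rescaling derivation} is $r(g_m)=(m-1)g_m$.

We follow the conventions of \cite[\S\S3.1, 3.2]{KM}: every connected component of a graph in the value of a derivation has a vertex and a leg. Thus bare strands are excluded, and components without legs are set to zero. The differential acts on each component separately, so that
$$
\Der_\ep=\sS(\der_\ep),\qquad \ep\in\{0,1\},
$$
where $\der_\ep$ consists of the derivations with connected values.

\subsection{Weighted graphs}
Fix $\ep\in\{0,1\}$. A {\em weighted graph} is a graph with an integer
$$
w_v\geq\max(\ep,\,i_v-1,\,o_v-1)
$$
at each vertex. The vertex $v$ stands for the corolla $g_{w_v+1}$. It therefore has $w_v+1-i_v$ {\em in-legs} and $w_v+1-o_v$ {\em out-legs}, which are not counted in its valence. The whole graph has $\sum_v(w_v+1)-\#E(\Ga)$ legs of each kind. We write $[w]$ for the graph with no edges and one vertex of weight $w$.

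Let $\wW$ be the span of connected weighted graphs, with the differential
\begin{equation}\label{dW}
\p\Ga=\sum_{e\ \text{not a tadpole}}\Ga/e\ -\sum_{v\ \text{a leaf}}(\Ga-v).
\end{equation}
In $\Ga/e$ the weights of the two ends of $e$ are added. In $\Ga-v$ the remaining weights are unchanged, so the deleted edge becomes a leg. Contraction preserves the number of legs, and if $v$ is a leaf then both $\Ga$ and $\Ga-v$ have legs. Hence
$$
\wW=W\oplus W^{=}
$$
as complexes, where $W$ is spanned by the graphs with legs and $W^=$ by those without. In each of these complexes, and in $G$, the graphs with wheels span a subcomplex.

The next lemma is the dictionary of \cite[Lemma 3.2.1]{KM} in dual form.

\subsubsection{\bf Lemma}\label{dict}
{\em The complex $\der_\ep(\wQ)$ is dual to $W$, and $\der_\ep(\cQ)$ is its subcomplex of functions vanishing on graphs with wheels. The bracket on $\Der_0$ is the commutator of the product \eqref{prelie} for weighted graphs, where the collapsed vertex has weight one less than the number of in-legs of $\ga$.}

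\begin{proof}
Let $\ep=0$. To a function $f$ on weighted graphs assign the derivation
$$
g_m\longmapsto\sum_\Ga\frac{f(\Ga)}{\#\mathrm{Aut}(\Ga)}\,\Ga ,
$$
where $\Ga$ runs over the isomorphism classes of graphs with $m$ labelled in-legs and $m$ labelled out-legs. This is a bijection, because a derivation is freely determined by its equivariant values on the generators, and there are finitely many connected graphs of given degree, genus and number of legs. An internal edge has degree $-c-d=1-n$, and the degrees and signs of the legs of $\Ga$ cancel against those of $g_m$. So the degrees and orientations are those of \S\ref{signs}, whatever the weights.

To compose two derivations is to substitute a graph $\ga$ into a vertex of a graph $\Ga'$. Such substitutions correspond, compatibly with automorphisms, to pairs $\ga\subset\Ga$ with $\Ga/\ga=\Ga'$. This gives \eqref{prelie}.

The derivation $\delta$ is the function equal to $1$ on every weighted graph with two vertices and one edge. Thus $(f\circ\delta)(\Ga)$ is a sum over non-tadpole edges and $(\delta\circ f)(\Ga)$ is a sum over leaves. As in the Kontsevich complex, a leaf and its edge enter the commutator with opposite signs. So the differential is dual to \eqref{dW}, up to a sign depending only on the degree.

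Passing to $\ep=1$ restricts functions to graphs with positive weights. The props without wheels give the functions supported on graphs without wheels.
\end{proof}

Let $\underline{\Ga}$ be the graph underlying a weighted graph $\Ga$. The maps in Theorem \ref{main} are given by
\begin{equation}\label{F}
F(f)(\Ga)=f(\underline\Ga),\qquad F(\varrho)=r,
\end{equation}
extended multiplicatively to disjoint unions. As a function, $r$ takes the value $w$ on $[w]$ and vanishes on all other graphs.

\subsubsection{\bf Lemma}\label{lie}
{\em For $\ep=0$ the map \eqref{F} preserves the bracket on $\sS(\dGC_n^{\geq2})\rtimes\K\varrho$.}

\begin{proof}
Let $\Ga$ be a weighted graph with a leg in every component, and let $\ga\subset\Ga$. A component of $\ga$ without legs would be a component of $\Ga$, so there is none. In particular the collapsed vertex has weight at least $0$. Every component of $\Ga/\ga$ has a leg as well. Hence the sums \eqref{prelie} for $\Ga$ and for $\underline\Ga$ agree term by term, and $F(f\circ g)=F(f)\circ F(g)$.

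If $\Ga$ has $m$ in-legs, then $(f\circ r)(\Ga)=(\sum_vw_v)f(\Ga)$ and $(r\circ f)(\Ga)=(m-1)f(\Ga)$. Since $\sum_vw_v-(m-1)=\#E(\Ga)-\#V(\Ga)+1$, this agrees with \eqref{rho}.
\end{proof}

\section{\bf Cohomology of the derivation complexes}

In \S\S\ref{tech}--\ref{end} all graphs are connected and $\ep\in\{0,1\}$ is fixed. On connected graphs, \eqref{F} is dual to the map
$$
\phi:W\lon G\oplus\K,\qquad
\phi(\Ga)=\begin{cases}
\underline\Ga\in G&\text{if all vertices of $\Ga$ are at least bivalent},\\
w\in\K&\text{if }\Ga=[w],\\
0&\text{if $\Ga$ has a leaf.}
\end{cases}
$$

\subsection{Theorem}\label{tech}
{\em The map $\phi$ is a quasi-isomorphism. It remains one when graphs with wheels are set to zero on both sides.}

\smallskip

The proof is completed in \S\ref{end}.

\subsection{Bicoloured graphs}
Call a vertex of a weighted graph {\em full} if it has no in-legs, that is, if $w_v=i_v-1$. This weight is admissible exactly when
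\begin{equation}\label{black}
i_v\geq o_v\quad\text{and}\quad i_v\geq\ep+1 .
\end{equation}
Let $B$ be the span of graphs without source leaves whose vertices are coloured white or black, with \eqref{black} holding at every black vertex. Put
\begin{equation}\label{dB}
\p\Ga=\sum_{e\ \text{monochrome, not a tadpole}}\Ga/e\ -\sum_{v\ \text{a white leaf}}(\Ga-v).
\end{equation}
An edge is {\em monochrome} if its ends have the same colour, and the merged vertex inherits that colour. Terms with a source leaf are read as zero. Let $\circ\in B$ be the graph with one white vertex and no edges. Define $\pi:\wW\to B$ as follows:
\begin{itemize}
\item $\pi([w])=w\cdot\circ$;
\item $\pi(\Ga)=0$ if $\Ga$ has a source leaf;
\item otherwise, $\pi(\Ga)$ is the sum of all colourings of $\underline\Ga$ in which every black vertex is full.
\end{itemize}

\subsubsection{\bf Lemma}\label{chain}
{\em The map $\pi$ is surjective and $\pi\p=\p\pi$. In particular, $B$ is a complex.}

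\begin{proof}
We have $\pi([1])=\circ$. Given any other bicoloured graph, choose weights for which exactly the black vertices are full. The image under $\pi$ is the given graph plus graphs with fewer black vertices. So $\pi$ is onto.

If $\Ga$ is a single edge joining vertices of weights $a$ and $b$, then $\pi(\Ga)=0$, and $\pi$ also kills $\p\Ga=[a+b]-[a]-[b]$. For all other $\Ga$, no graph $[w]$ occurs in $\p\Ga$, and there are two cases.

Suppose $\Ga$ has a source leaf $v$, joined by an edge $e$ to a vertex $u$. The graphs $\Ga/e$ and $\Ga-v$ differ at most in the weight of $u$, and $u$ is full in neither. So these two terms cancel under $\pi$. Every other term of $\p\Ga$ still has the source leaf $v$. Thus $\pi\p\Ga=0=\p\pi\Ga$.

Suppose $\Ga$ has no source leaf. The merged vertex of $\Ga/e$ is full exactly when both ends of $e$ are. Deleting a sink leaf $v$ does not change which of the other vertices are full. So the allowed colourings of $\Ga/e$ correspond to those of $\Ga$ in which $e$ is monochrome, and the allowed colourings of $\Ga-v$ correspond to those of $\Ga$ in which $v$ is white. This matches \eqref{dW} with \eqref{dB}.
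\end{proof}

\subsection{Proposition (Step 1)}\label{step1}
{\em The map $\pi:\wW\to B$ is a quasi-isomorphism.}

\begin{proof}
Call a source leaf of weight $1$ a {\em bud}. Swapping two buds with the same neighbour reverses the orientation, so in a non-zero graph each vertex carries at most one bud. The {\em core} of $\Ga$ is the unweighted graph obtained by deleting the buds of $\Ga$. We delete them once, not recursively.

Filter $\wW$ by the number of vertices of the core, and $B$ by the number of vertices. Both filtrations are increasing, bounded below and exhaustive, and $\pi$ respects them. The differential of $\mathrm{gr}\,B$ is zero. Each term of \eqref{dW} removes one edge. It lowers the filtration if that edge lies in the core, and it does not raise the filtration if that edge belongs to a bud. Therefore
$$
\mathrm{gr}\,\wW=\bigoplus_\ga\Big(\mathrm{or}_\ga\otimes\bigotimes_{v\in V(\ga)}C_v\Big)_{\mathrm{Aut}(\ga)} .
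$$
Here $\ga$ runs over the isomorphism classes of graphs, $\mathrm{or}_\ga$ is the orientation line, and $C_v$ is a two-term complex recording the weight of $v$ and whether $v$ carries a bud.

Write $t^w\in C_v$ for weight $w$ without a bud, and $t^w\beta\in C_v$ for weight $w$ with a bud. If $(i,o)$ are the valences of $v$ in $\ga$, the least admissible exponents are respectively
$$
a=\max(\ep,i-1,o-1)\qquad\text{and}\qquad b=\max(\ep,i,o-1).
$$
Contracting the edge of the bud raises the weight of $v$ by one, and deleting the bud leaves the weight unchanged. There are three cases.

\smallskip

{\em Case $(i,o)\neq(0,1),(0,0)$.} The complex $C_v$ is
$$
t^b\K[t]\,\beta\xrightarrow{\ t-1\ }t^a\K[t],
$$
and this map is injective. If \eqref{black} fails, then $b=a$, and $P\mapsto P(1)$ identifies the cokernel with $\K$. If \eqref{black} holds, then $a=i-1$ and $b=i$, and the cokernel is identified with $\K^2$ by
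$$
P\longmapsto\big(P(1),\ \text{the coefficient of $t^{i-1}$ in }P\big).
$$
These functionals are exactly the coefficients with which $\pi$ colours $v$ white and black.

\smallskip

{\em Case $(i,o)=(0,1)$.} Now $v$ with weight $1$ and no bud would itself be a bud, and would not lie in the core. So $C_v$ is
$$
t^\ep\K[t]\,\beta\xrightarrow{\ t-1\ }t^\ep\K[t]\,/\,\K t .
$$
This map is bijective: it sends $t\beta$ to $t^2$, it sends $t^w\beta$ to $t^{w+1}-t^w$ for $w\geq2$, and for $\ep=0$ it sends $\beta$ to $-1$. So a core with a source leaf contributes no homology, in agreement with the definition of $B$.

\smallskip

{\em Case $(i,o)=(0,0)$.} The core is a point. If $v$ carries a bud, then $v$ is a leaf too and can be deleted, so
$$
\p(t^w\beta)=t^{w+1}-t^w-t .
$$
Modulo $\K t$ this is the bijection of the previous case. Hence $\p$ is injective and its cokernel is spanned by $t$. The functional $t^w\mapsto w$, which is $\pi$, identifies this cokernel with $\K$.

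\smallskip

By the K\"unneth formula and the exactness of coinvariants, $\mathrm{gr}\,\pi$ is a quasi-isomorphism. Hence so is $\pi$.
\end{proof}

\subsection{Proposition (Step 2)}\label{step2}
{\em Call an edge of a bicoloured graph {\em special} if it starts at a white vertex and ends at a black vertex or at a leaf. Then $B$ is the direct sum of the subcomplexes $B_N$ spanned by graphs with $N$ special edges, and $B_N$ is acyclic for $N>0$. Moreover,
$$
B_0=G\oplus\K\circ{}\oplus W^= .
$$}

\begin{proof}
A white leaf with a white neighbour contributes two cancelling terms to \eqref{dB}. The remaining terms are of three types:
\begin{itemize}
\item[(a)] contraction of a non-tadpole edge with two black ends;
\item[(b)] contraction of a non-tadpole edge with two white ends, neither of which is a leaf;
\item[(c)] deletion, with a minus sign, of a white sink leaf whose neighbour is black.
\end{itemize}
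None of these operations removes a special edge, changes the colour of an end of a remaining edge, or creates a white leaf. None creates a source leaf, since black vertices have incoming edges. So each preserves the set of special edges, and the $B_N$ are subcomplexes.

For a special edge $e$ of $\Ga$, let $\Ga_e$ be obtained by inserting a white vertex:
$$
x\xrightarrow{\ e\ }y\qquad\rightsquigarrow\qquad x\xrightarrow{\ e'\ }\circ\xrightarrow{\ e\ }y ,
$$
with $e'$ placed first in the orientation. Put $h\Ga=\sum_{e\ \text{special}}\Ga_e$.

In $\Ga_e$ the edge $e$ is still special. The edge $e'$ is of type (b), because $x$ is white and is not a leaf, and contracting $e'$ gives back $\Ga$. The other terms of $\p\Ga_e$ are the terms of $\p\Ga$ with $e$ subdivided. They have the opposite sign, since $e'$ is odd. Summing over $e$, we get
$$
\p h+h\p=N\cdot\mathrm{id}\qquad\text{on }B_N .
$$
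So $B_N$ is acyclic for $N>0$.

A graph in $B_0$ has no edge from a white vertex to a black one. Therefore
$$
\sum_{v\ \text{black}}(i_v-o_v)=-\,\#\{\text{edges from a black vertex to a white one}\}.
$$
By \eqref{black} every summand on the left is non-negative. So all edges are monochrome, and $i_v=o_v$ at every black vertex. Being connected, the graph has only one colour.

The white graphs in $B_0$ are those without leaves, and they span $G\oplus\K\circ$. The black ones, given the weights $w_v=i_v-1$, are exactly the weighted graphs without legs, and they span $W^=$. In both cases the differentials agree.
\end{proof}

\subsection{Proof of Theorem \ref{tech}}\label{end}
By Propositions \ref{step1} and \ref{step2}, the composition of $\pi$ with the projection to $B_0$ is a quasi-isomorphism
$$
W\oplus W^=\lon(G\oplus\K\circ)\oplus W^= .
$$
A graph with legs has a vertex which is not full, so it has no entirely black colouring. Hence this map sends $W$ to $G\oplus\K\circ$, where it equals $\phi$. On the quotients $W^=$ it induces the identity. By the five lemma, $\phi$ is a quasi-isomorphism.

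A graph has a wheel if and only if its core does, and $\pi$ and $h$ neither create nor destroy wheels. So the whole argument descends to the quotients by graphs with wheels: one simply omits the cores with wheels in Step 1.\qed

\subsection{Proof of Theorem \ref{main}}
Dualize Theorem \ref{tech} and apply Lemma \ref{dict} and (W1). For both values of $\ep$, the map \eqref{F} gives quasi-isomorphisms
$$
\GC_n^{\geq2}\oplus\K\varrho\lon\der_\ep(\wQ_{c,d}),\qquad
\OGC_n\oplus\K\varrho\lon\der_\ep(\cQ_{c,d}).
$$
Symmetric powers and duals preserve quasi-isomorphisms, so applying $\sS$ shows that $F^\circlearrowright$ and $F$ are quasi-isomorphisms. They commute with the projection $\Der_0\to\Der_1$, which is therefore a quasi-isomorphism as well. Compatibility with the brackets is Lemma \ref{lie}, and the formula for $H^\bullet(\der(\cQ_{c,d}))$ follows from (W4).

Now let $(c,d)=(0,1)$, so that $n=2$. By (W2) and (W3), the cohomology of $\der(\wQ_{0,1})$ vanishes in degrees below $-1$. In degree $-1$ it is spanned by the image of the $1$-gon, which is the divergence class, and in degree $0$ it is the Lie algebra $\grt$. Thus $H^\bullet(\der(\wQ_{0,1}))[-2]$ lives in degrees at least $1$, and its part of degree $1$ is a line, whose symmetric square is zero. The higher symmetric powers therefore contribute to $H^\bullet(\Der(\wQ_{0,1}))$ only in positive degrees. This proves (i).

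In $\GC_1^{\geq2}$ a graph has degree $\#V(\Ga)-1$. A graph with one vertex has a tadpole, and it vanishes because reversing the tadpole changes the sign. So $H^{\leq0}(\GC^{\geq2}_1)=0$, and $H^{\leq0}(\der(\cQ_{0,1}))=\K r$. The higher symmetric powers contribute only in degrees at least $2$. This proves (ii).\qed

\end{document}
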